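\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\LIP}{\mathbf{Lip}\,}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sobolev maps into arbitrary RCD spaces:\\ pull-back metrics via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

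\begin{document}
\maketitle

\begin{abstract}
Honda and Sire recovered the pull-back metric of a Sobolev map $f$ into an RCD space $Y$ from the heat kernel embedding $\Phi_t$ of $Y$, provided that $Y$ is compact, that $Y$ is non-collapsed, and that the image of $f$ is weakly smooth. We remove all three assumptions. For every $\RCD(K,N)$ target with $N<\infty$, the heat kernel embedding characterizes Sobolev maps, and $4t\,p_{2t}(f,f)^{-1}(\Phi_t\circ f)^*g_{L^2}$ converges to $f^*g_Y$ almost everywhere and in $L^1$, even when $f$ takes all its values in the singular set. The domain only needs to be infinitesimally Hilbertian. For $N=\infty$ we show that the convergence can fail for every scalar normalization, but that it holds, monotonically, for the square root of the heat kernel. Consequently $\RCD(K,\infty)$ spaces are universally infinitesimally Hilbertian, which answers a question of N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis.
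\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Energy via heat kernel embedding}

Let $Y$ be a closed $N$-dimensional Riemannian manifold with heat kernel $p_t$. By a theorem of B\'erard--Besson--Gallot \cite{BBG}, the embedding
\[
\Phi_t:Y\to L^2(Y),\qquad \Phi_t(y):=p_t(y,\cdot),
\]
satisfies $c_Nt^{(N+2)/2}\Phi_t^*g_{L^2}\to g_Y$ as $t\to0^+$, where $c_N:=4(8\pi)^{N/2}$. Ambrosio--Honda--Portegies--Tewodrose \cite{AHPT} proved an $L^p$-version for compact $\RCD(K,N)$ spaces $(Y,\dist_Y,\m_Y)$. It gives no information on $\m_Y$-negligible sets, and the image of a map $f:X\to Y$ is typically such a set.

Honda--Sire \cite{HS} proposed to define the energy of $f$ through $\Phi_t\circ f$ nevertheless. Let $X,Y$ be finite dimensional RCD spaces with $Y$ compact, and let $\{\varphi_i\}$ be an orthonormal basis of eigenfunctions of $-\Delta_Y$, with eigenvalues $\lambda_i$. They call $f$ a \emph{$0$-Sobolev map} if each $\varphi_i\circ f$ is a Sobolev function and
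\begin{equation}\label{zero}
\limsup_{t\to0^+}\int t\,\m_Y(B_{\sqrt t}(f))\,e_t(f)\di\m_X<\infty,\qquad e_t(f):=\sum_ie^{-2\lambda_it}|\di(\varphi_i\circ f)|^2 .
\end{equation}
Their main theorem \cite[Th.~1.2 and 1.3]{HS} assumes that $Y$ is non-collapsed, that is, $\m_Y=\mathcal H^N$, and that
\begin{equation}\label{HShyp}
\text{either}\quad\|g_Y-c_Nt^{(N+2)/2}\Phi_t^*g_{L^2}\|_{L^\infty}\to0\quad\text{or}\quad f_\sharp\m_X\ll\mathcal H^N .
\end{equation}
It states that $f$ is $0$-Sobolev exactly when it is Sobolev, and that $c_Nt^{(N+2)/2}(\Phi_t\circ f)^*g_{L^2}$ then converges in $L^1$ to a tensor $f^*g_Y$. This tensor determines the minimal weak upper gradient $G_f$, the local slope and the Korevaar--Schoen energy of $f$.

Hypothesis \eqref{HShyp}, as well as its localized form in \cite{HS}, forces $f(x)$ to be a regular point for a.e.\ $x$ (see \cite[Prop.~4.3]{HS}). This leaves two questions.
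\begin{itemize}
\item[(Q1)] Does the theory extend to all maps, and to collapsed or non-compact targets?
\item[(Q2)] Does the target have to be finite dimensional?
\end{itemize}

\subsection{Finite dimensional targets}

For a Sobolev map $f$ (Definition \ref{def:sob}) and a bounded vector field $V$, the speed of $f$ along $V$ is
\[
|\di f(V)|:=\esssup\{\di(\phi\circ f)(V):\ \phi:Y\to\R\text{ bounded and $1$-Lipschitz}\},
\]
as in \cite{GPS,GT}. We set $\|G_f\|_{L^2}:=\infty$ if $f$ is not Sobolev. We write $|T|_B$ for the best bound of a tensor $T$ as a bilinear form, and $\hat\Phi_t:=\Phi_t/\|\Phi_t\|_{L^2}$. Almost everywhere convergence as $t\to0^+$ means a.e.\ convergence along \emph{every} sequence $t_i\to0^+$.

Our main theorem answers (Q1).

\begin{theorem}\label{thm:main}
Let $U$ be an open subset of an infinitesimally Hilbertian metric measure space $X$, let $Y$ be an $\RCD(K,N)$ space with $N<\infty$, and let $f:U\to Y$ be a Borel map. The following are equivalent.
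\begin{enumerate}
\item[(1)] $f$ is a Sobolev map.
\item[(2)] $\liminf_{t\to0^+}t\,\|G_{\hat\Phi_t\circ f}\|_{L^2}^2<\infty$.
\end{enumerate}
If $X$ is a finite dimensional RCD space and $Y$ is compact, they are also equivalent to:
\begin{enumerate}
\item[(3)] $f$ is a $0$-Sobolev map.
\end{enumerate}
If (1) holds, there is a unique symmetric tensor $f^*g_Y$ with $f^*g_Y(V,V)=|\di f(V)|^2$. It satisfies $|f^*g_Y|_B=G_f^2$, and for all bounded vector fields $V,W$,
\begin{equation}\label{mainconv}
\frac{4t}{p_{2t}(f,f)}\,(\Phi_t\circ f)^*g_{L^2}(V,W)\to f^*g_Y(V,W)\qquad\text{a.e.\ and in $L^1(U)$ as $t\to0^+$.}
\end{equation}
\end{theorem}

The new assertions are the characterization and the limit \eqref{mainconv}. That $|\di f(V)|^2$ is a quadratic form when $N<\infty$ can also be deduced from \cite{NPS} and \cite{GPS}, which do not use the heat kernel.

Once the limit is identified, the remaining conclusions of \cite{HS} follow with the help of the metric differentiability results of Gigli--Tyulenev \cite{GT}. Put
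\[
\mathrm{ks}_r(f)(x)^2:=\frac1{\m_X(B_r(x))}\int_{B_r(x)\cap U}\frac{\dist_Y(f(x),f(z))^2}{r^2}\di\m_X(z).
\]

\begin{theorem}[Local slope and Korevaar--Schoen energy]\label{thm:ks}
In Theorem \ref{thm:main}, let $X$ be a finite dimensional RCD space of essential dimension $n$, and let $f$ be Sobolev.
\begin{enumerate}
\item[(1)] The tensors in \eqref{mainconv} converge in the Hilbert--Schmidt norm, a.e.\ and in $L^1(U)$.
\item[(2)] Almost all of $U$ is covered by countably many Borel sets on which $f$ is Lipschitz. On every Borel set $A$ on which $f$ is Lipschitz, $G_f=\Lip(f|_A)$ a.e.
\item[(3)] $(n+2)\,\mathrm{ks}_r(f)^2\to\langle f^*g_Y,g_X\rangle$ a.e.\ and in $L^1_{\rm loc}(U)$ as $r\to0^+$. The convergence is in $L^1(X)$ if $U=X$ and $\dist_Y(f,y_0)\in L^2(X)$ for some $y_0\in Y$.
\end{enumerate}
\end{theorem}

We can also say exactly when the constant normalization of \cite{HS} is the correct one. For non-collapsed $Y$ let $\theta(y):=\lim_{r\to0^+}\mathcal H^N(B_r(y))/(\omega_Nr^N)\in(0,1]$. The singular set is $\mathcal S=\{\theta<1\}$ \cite{DG}.

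\begin{corollary}[Non-collapsed targets]\label{cor:nc}
In Theorem \ref{thm:ks}, let $Y$ be compact and non-collapsed. Then, a.e.\ and in $L^1(U)$,
\begin{align}
c_Nt^{(N+2)/2}(\Phi_t\circ f)^*g_{L^2}&\to\theta(f)^{-1}f^*g_Y,\label{nc1}\\
c_N\omega_N^{-1}\,t\,\mathcal H^N(B_{\sqrt t}(f))\,(\Phi_t\circ f)^*g_{L^2}&\to f^*g_Y.\label{nc2}
\end{align}
The limit in \eqref{nc1} equals $f^*g_Y$ if and only if $G_f=0$ a.e.\ on $f^{-1}(\mathcal S)$.
\end{corollary}

Under \eqref{HShyp} the set $f^{-1}(\mathcal S)$ is negligible, so these results contain \cite[Th.~1.2 and 1.3]{HS}. For the inclusion of an edge in a Euclidean square, the limit in \eqref{nc1} is $2f^*g_Y$.

\subsection{Infinite dimensional targets}

The restriction $N<\infty$ in \eqref{mainconv} cannot be dropped. In Proposition \ref{prop:counter} we give a linear map into a Gaussian Hilbert space for which no scalar multiples of $(\Phi_t\circ f)^*g_{L^2}$ converge to $f^*g_Y$. The answer to (Q2) changes if we take a square root. Put
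\[
\Psi_t(y):=\sqrt{p_t(y,\cdot)}\in L^2(\m_Y),\qquad\sigma(t):=2\int_0^te^{2Ks}\di s .
\]

\begin{theorem}[Dimension-free version]\label{thm:infty}
Let $U$ be as in Theorem \ref{thm:main} and let $Y$ be an $\RCD(K,\infty)$ space. A Borel map $f:U\to Y$ is Sobolev if and only if $\liminf_{t\to0^+}t\|G_{\Psi_t\circ f}\|^2_{L^2}<\infty$. In this case there is a unique symmetric tensor $f^*g_Y$ with $f^*g_Y(V,V)=|\di f(V)|^2$. It satisfies $|f^*g_Y|_B=G_f^2$, and for every bounded vector field $V$,
\[
4\sigma(t)\,(\Psi_t\circ f)^*g_{L^2}(V,V)\ \nearrow\ f^*g_Y(V,V)\qquad\text{a.e.\ and in $L^1(U)$ as $t\searrow0$.}
\]
Theorem \ref{thm:ks} remains true, with these tensors in (1).
\end{theorem}

A metric space is \emph{universally infinitesimally Hilbertian} if its Sobolev space $H^{1,2}$ is a Hilbert space for every Borel measure that is finite on bounded sets. N\'u\~nez-Zimbr\'on--Pasqualetto--Soultanis \cite{NPS} proved this property for finite dimensional RCD spaces. Their proof uses the splitting theorem, which fails for $N=\infty$, and they leave that case as an open question.

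\begin{theorem}\label{thm:uih}
Every $\RCD(K,\infty)$ space is universally infinitesimally Hilbertian.
\end{theorem}

\subsection{Outline of proofs}

The proof in \cite{HS} inverts $\Phi_t$ on sets where it is almost isometric. We use neither bi-Lipschitz embeddings nor blow-ups for Theorems \ref{thm:main}, \ref{thm:infty} and \ref{thm:uih}.

We start with $\Psi_t$. The tensor $4\Psi_t^*g_{L^2}$ is the Fisher information of the heat kernel, so it is the best constant in the Cram\'er--Rao inequality. The semigroup variance formula \cite[Sec.~4.7]{BGL} then gives an upper bound, monotonicity in $t$ and a matching lower bound. The variance formula holds at \emph{every} point of $Y$, so the position of the image of $f$ does not matter.

By monotonicity, the normalized Fisher information along $\di f(V)$ is almost the same at times $t$ and $2t$ when $t$ is small. For $N<\infty$ we deduce that the logarithmic derivative of the heat kernel along $\di f(V)$ is close to a function with small Laplacian and almost constant gradient norm. Two integrations by parts then compute the $L^2$-norm of the derivative of $\Phi_t$.

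Some of these ideas have precedents. The sharp Lipschitz bound for $\Psi_t$ on $\RCD(K,\infty)$ spaces is due to Luise--Savar\'e \cite{LS}. For smooth Ricci flows, the upper bound on the Fisher information is due to Bamler \cite{Bam}. In the same setting Chow--Koirala \cite{CK} proved monotonicity, and showed that near equality produces almost linear functions. Their limit as $t\to0^+$ comes from the heat kernel expansion, which is not available here. Deriving an approximate integration by parts from near equality in a Poincar\'e inequality is a device used by Courtade--Fathi \cite{CF}.

\subsection{Plan of the paper}

Section \ref{sec:pre} contains the background. Section \ref{sec:mono} treats $\Psi_t$, and Section \ref{sec:comp} compares it with $\Phi_t$. The results on Sobolev maps are proved in Section \ref{sec:sob}. Section \ref{sec:inf} contains the counterexample and the proof of Theorem \ref{thm:uih}.

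\section{Preliminaries}\label{sec:pre}

Metric measure spaces are complete and separable, with measures finite on bounded sets. RCD spaces have full support. Differentials and vector fields are those of \cite{Gig}, and a tensor is an $L^\infty$-bilinear map from pairs of bounded vector fields to measurable functions. We write $\LIP\phi$ for the Lipschitz constant, $\Lip\phi$ for the local slope, and $\Lip_a\phi(y):=\lim_{r\to0^+}\LIP(\phi|_{B_r(y)})$. The spaces $\Lip_b$ and $\Lip_{bs}$ consist of the Lipschitz functions that are bounded, respectively have bounded support.

\subsection{Sobolev maps}

Let $U$ be an open subset of an infinitesimally Hilbertian space $X$. Closedness of the differential and weak compactness give the following.
\begin{itemize}
\item[(C)] Let $u_i\in H^{1,2}_{\rm loc}(U)$ be uniformly bounded, with $u_i\to u$ a.e., $|\di u_i|\le G_i$ and $G_i\rightharpoonup G$ in $L^2(U)$. Then $u\in H^{1,2}_{\rm loc}(U)$, $\di u_i\rightharpoonup\di u$ in $L^2$, and $|\di u|\le G$.
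\end{itemize}

\begin{definition}[Sobolev map]\label{def:sob}
A Borel map $f$ from $U$ to a separable metric space $Z$ is \emph{Sobolev} if there is $G\in L^2(U)$, $G\ge0$, such that $\phi\circ f\in H^{1,2}_{\rm loc}(U)$ and $|\di(\phi\circ f)|\le G\,\LIP\phi$ for all $\phi\in\Lip_b(Z)$. The least such $G$ is $G_f$.
\end{definition}

In \eqref{zero} we likewise only ask that $\varphi_i\circ f\in H^{1,2}_{\rm loc}(U)$. The definitions in \cite{HS} ask for $H^{1,2}(U)$, which amounts to adding the condition $\m_X(U)<\infty$. By McShane's extension theorem, $Z$ may be replaced by any subset containing $f(U)$.

Let $F$ be a Borel map into a separable Hilbert space, with coordinates $F^i\in H^{1,2}_{\rm loc}(U)$ in an orthonormal basis. The chain rule for the finite dimensional projections of $F$, together with (C), shows that
\begin{equation}\label{coord}
\sum_i|\di F^i|^2\in L^1(U)\quad\Longrightarrow\quad F\text{ is Sobolev and }G_F^2\le\sum_i|\di F^i|^2 .
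\end{equation}

\subsection{Derivations along a map}

The following variant of Weaver's notion \cite{W} lets us treat Sobolev maps and Theorem \ref{thm:uih} together.

\begin{definition}[Derivation]
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and let $f:\Omega\to Z$ be measurable. A \emph{derivation along $f$} is a linear map $D:\Lip_b(Z)\to L^2(\mu)$ such that:
\begin{itemize}
\item[(D1)] $D(\phi\psi)=\phi(f)D\psi+\psi(f)D\phi$;
\item[(D2)] $|D\phi|\le G\,\LIP\phi$ for some non-negative $G\in L^2(\mu)$ and all $\phi$;
\item[(D3)] $D\phi_i\rightharpoonup D\phi$ in $L^2(\mu)$ if $\phi_i\to\phi$ pointwise and $\sup_i(\|\phi_i\|_\infty+\LIP\phi_i)<\infty$.
\end{itemize}
The least $G$ in (D2) is denoted by $|D|$.
\end{definition}

If $f:U\to Z$ is Sobolev and $V$ is a bounded vector field, then $D_V\phi:=\di(\phi\circ f)(V)$ is a derivation along $f$, with (D3) given by (C). Exchanging two essential suprema gives the second of the identities
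\begin{equation}\label{DV}
|D_V|=|\di f(V)|,\qquad G_f=\esssup_{|V|\le1}|D_V| .
\end{equation}

\begin{lemma}\label{lem:der}
Let $D$ be a derivation along $f$.
\begin{enumerate}
\item[(1)] If $\phi=\psi$ on an open set $B$, then $D\phi=D\psi$ a.e.\ on $f^{-1}(B)$. Moreover $|D\phi|\le\Lip_a\phi(f)\,|D|$.
\item[(2)] Let $F$ be a bounded Lipschitz map from $Z$ to a separable Hilbert space $H$. There is a unique $DF\in L^2(\mu;H)$ with $\langle DF,h\rangle=D\langle F,h\rangle$ for all $h\in H$. For every bounded symmetric operator $A$ on $H$, we have $D\langle AF,F\rangle=2\langle AF(f),DF\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\chi\in\Lip_b(Z)$ with $\{\chi\ne0\}=B$ and apply (D1) to $\chi(\phi-\psi)=0$. For the inequality, let $\psi$ be a bounded McShane extension of $\phi|_B$, and let $B$ run through a countable base.

(2) Let $F^i$ be the coordinates of $F$ in an orthonormal basis $\{e_i\}$. Applying (D2) to rational linear combinations of the $F^i$ gives $\sum_i(DF^i)^2\le(\LIP F)^2|D|^2$. Hence $DF:=\sum_i(DF^i)e_i$ has the first property. Let $\pi_k$ be the projection onto the span of $e_1,\dots,e_k$. The last formula holds for $\pi_kF$ by (D1), and passes to the limit by (D3).
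\end{proof}

By (1) and cut-off functions, $DF$ is also defined when $F$ is only Lipschitz on bounded sets. For a Sobolev map $f$, the usual pull-back $\sum_i\di(F^i\circ f)\otimes\di(F^i\circ f)$ is then
\begin{equation}\label{pull}
(F\circ f)^*g_H(V,W)=\langle D_VF,D_WF\rangle .
\end{equation}
Also, (1) and \eqref{DV} give
\begin{equation}\label{chain}
|\di(\phi\circ f)|\le\Lip_a\phi(f)\,G_f,\qquad\phi\in\Lip_b(Z).
\end{equation}

\subsection{Heat flow}

Let $(Y,\dist,\m)$ be an $\RCD(K,\infty)$ space. From now on $\|\cdot\|$ is the norm of $L^2(\m)$. We use the following facts.
\begin{itemize}
\item[(H1)] \cite{AGS14,AGMR,AGS15} For every $y\in Y$ and $t>0$ there is a probability measure $\nu_{y,t}=p_t(y,\cdot)\m$ such that $P_t\phi(y):=\int\phi\di\nu_{y,t}$ represents the heat semigroup, which is symmetric and preserves mass. For bounded Borel $\phi$, we have $P_{t+s}\phi=P_tP_s\phi$ everywhere and $\LIP P_t\phi\le\sigma(t)^{-1/2}\|\phi\|_\infty$. For $\phi\in\Lip_b(Y)$, we have $\LIP P_t\phi\le e^{-Kt}\LIP\phi$, and $P_t\phi\to\phi$ pointwise as $t\to0^+$.
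\item[(H2)] For $\phi\in H^{1,2}\cap\Lip_b(Y)$, we have $\Lip_aP_t\phi\le e^{-Kt}P_t|\nabla\phi|$ everywhere. This is the a.e.\ estimate of \cite{Sav}. It holds at every point by the local Sobolev-to-Lipschitz property \cite{AGS15}, because its right-hand side is continuous.
\item[(H3)] (Log-Harnack inequality \cite[Lem.~4.6]{AGS15}.) For bounded Borel $\phi$ and all $x,y\in Y$,
\[
P_t\phi(y)\le\log P_t(e^\phi)(x)+\frac{\dist(x,y)^2}{2\sigma(t)} .
\]
\end{itemize}
If $Y$ is $\RCD(K,N)$ with $N<\infty$, we use two more.
\begin{itemize}
\item[(H4)] (Bakry--Ledoux estimate \cite[Th.~4.3]{EKS}.) For $\phi\in H^{1,2}$,
\[
|\nabla P_t\phi|^2+\frac{4t^2}{N\sigma(t)}(\Delta P_t\phi)^2\le e^{-2Kt}P_t(|\nabla\phi|^2)\qquad\text{a.e.}
\]
\item[(H5)] Let $|K|t\le1$ and $\rho:=p_{2t}(y,y)=\|\Phi_t(y)\|^2$. Then, with $C=C(N)$,
\[
C^{-1}\le\rho\,\m(B_{\sqrt t}(y))\le C,\qquad\|p_t(y,\cdot)\|_\infty+\sqrt t\,\LIP p_t(y,\cdot)\le C\rho .
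\]
Indeed, the Gaussian bounds of \cite{JLZ} and the Bishop--Gromov inequality give the first estimate and $p_{t/2}(y,\cdot)\le C\rho$. The second estimate then follows from (H1).
\end{itemize}

We fix a countable set $\mathcal C\subset\Lip_{bs}(Y)$ that is dense in $L^2(\nu)$ for every finite Borel measure $\nu$. One can take the $\mathbb Q$-algebra generated by the functions $(1-k\dist(y_j,\cdot))_+$, where $k\ge1$ is an integer and $\{y_j\}$ is dense.

Put $\Var_t\phi:=P_t(\phi^2)-(P_t\phi)^2$. We need the variance formula at every point.

\begin{lemma}\label{lem:var}
Let $\phi\in\Lip_{bs}(Y)$, $y\in Y$ and $T>0$. The function $E(s):=e^{-2Ks}P_s(|\nabla P_{T-s}\phi|^2)(y)$ is non-decreasing on $(0,T]$, and
\begin{equation}\label{varid}
\Var_s(P_{T-s}\phi)(y)=\int_0^sE\di\sigma .
\end{equation}
Moreover, for $0<s<T$ the following hold everywhere on $Y$:
\begin{align}
\sigma(T)(\Lip_aP_T\phi)^2&\le\Var_T\phi&&\text{for }\phi\in\Lip_{bs}(Y),\label{rev}\\
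\Var_s(P_{T-s}\phi)&\le\frac{\sigma(s)}{\sigma(T)}\Var_T\phi&&\text{for bounded Borel }\phi,\label{mono}\\
\Var_T\phi&\le e^{-2KT}\sigma(T)P_T(|\nabla\phi|^2)&&\text{for }\phi\in\Lip_b(Y).\label{poin}
\end{align}
\end{lemma}

\begin{proof}
By (H2) and Jensen's inequality, $E$ is non-decreasing and $E\ge\Lip_aP_T\phi(y)^2$. Differentiating $r\mapsto P_r((P_{T-r}\phi)^2)$ gives
\[
P_s((P_{T-s}\phi)^2)-(P_T\phi)^2=2\int_0^sP_r(|\nabla P_{T-r}\phi|^2)\di r\qquad\text{$\m$-a.e.}
\]
Both sides are continuous on $Y$, by (H1) and dominated convergence. This proves \eqref{varid}.

Thus $\Var_s(P_{T-s}\phi)(y)/\sigma(s)$ is the $\di\sigma$-average of $E$ over $(0,s)$. It is therefore non-decreasing in $s$ and lies between $\Lip_aP_T\phi(y)^2$ and $E(T)$. This gives the three inequalities for $\phi\in\Lip_{bs}(Y)$. Both sides of \eqref{mono} at $y$ are continuous in $\phi\in L^2(\nu_{y,T})$, so \eqref{mono} extends by density. Cut-off functions with small Lipschitz constants extend \eqref{poin}.
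\end{proof}

\begin{lemma}\label{lem:lip}
For all $y$ and $t$ we have $p_t(y,\cdot)>0$ $\m$-a.e., and $\LIP\Psi_t\le(2\sigma(t))^{-1/2}$. If $N<\infty$ and $|K|t\le1$, then $\Phi_t$ is Lipschitz on bounded sets and $\LIP\hat\Phi_t\le C(N)t^{-1/2}$.
\end{lemma}

\begin{proof}
By (H3) and the variational formula for relative entropy, $\mathrm{Ent}(\nu_{y,t}|\nu_{x,t})\le\dist(x,y)^2/(2\sigma(t))$. Relative entropy dominates the squared Hellinger distance $\|\Psi_t(x)-\Psi_t(y)\|^2$, which gives the Lipschitz bound. Also, the measures $\nu_{y,t}$, $y\in Y$, are mutually absolutely continuous. If one of them vanishes on a bounded Borel set $A$, then $P_t1_A\equiv0$, and hence $\m(A)=0$.

For $N<\infty$, the identity $\Phi_t=\Psi_t^2$ and (H5) give
\[
\|\Phi_t(x)-\Phi_t(y)\|\le\|\Psi_t(x)+\Psi_t(y)\|_\infty\|\Psi_t(x)-\Psi_t(y)\|\le\frac{C}{\sqrt t}\big(\|\Phi_t(x)\|+\|\Phi_t(y)\|\big)\dist(x,y).
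\]
The last two assertions follow, since $\|\Phi_t\|$ is bounded on bounded sets by (H5).
\end{proof}

\section{Monotonicity for the square root of the heat kernel}\label{sec:mono}

The data of this section are:
\begin{itemize}
\item an $\RCD(K,\infty)$ space $(Y,\dist,\m)$;
\item a derivation $D$ along a measurable map $f:\Omega\to Y$.
\end{itemize}
By Lemmas \ref{lem:der} and \ref{lem:lip} we may define
\[
\hh_t=\hh_t(D):=4\sigma(t)\|D\Psi_t\|^2\in L^1(\mu).
\]

\begin{lemma}[Cram\'er--Rao characterization]\label{lem:CR}
We have $\langle\Psi_t(f),D\Psi_t\rangle=0$ a.e. For every bounded Borel function $\phi$, a.e.\ on $\Omega$,
\begin{align}
D(P_t\phi)&=2\langle\phi\Psi_t(f),D\Psi_t\rangle,\label{DP}\\
\sigma(t)\,(D(P_t\phi))^2&\le\hh_t\cdot\Var_t\phi(f).\label{CR}
\end{align}
Moreover $\hh_t$ is the least non-negative function for which \eqref{CR} holds for all $\phi\in\mathcal C$.
\end{lemma}

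\begin{proof}
Since $P_t\phi=\langle\phi\Psi_t,\Psi_t\rangle$, Lemma \ref{lem:der}(2) gives \eqref{DP}. The choice $\phi=1$ gives the orthogonality. Put $b_\phi(y):=(\phi-P_t\phi(y))\Psi_t(y)$. Then
\[
D(P_t\phi)=\langle b_\phi(f),2D\Psi_t\rangle,\qquad\|b_\phi(y)\|^2=\Var_t\phi(y),
\]
so \eqref{CR} is the Cauchy--Schwarz inequality. For every $y$, the set $\{\phi\Psi_t(y):\phi\in\mathcal C\}$ is dense in $L^2(\m)$, because $\Psi_t(y)>0$ a.e. Hence $\{b_\phi(y):\phi\in\mathcal C\}$ is dense in $\Psi_t(y)^\perp$, which proves minimality.
\end{proof}

\begin{theorem}[Monotone convergence]\label{thm:mono}
For $0<s<t$ we have $\hh_t\le\hh_s\le|D|^2$ a.e. Moreover $\hh_t\to|D|^2$ a.e.\ and in $L^1(\mu)$ as $t\to0^+$.
\end{theorem}

\begin{proof}
Let $\phi\in\mathcal C$. Lemma \ref{lem:der}(1) and \eqref{rev} give
\[
\sigma(t)(D(P_t\phi))^2\le|D|^2\Var_t\phi(f).
\]
Applying \eqref{CR} at time $s$ to $P_{t-s}\phi$, and then \eqref{mono}, gives
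\[
\sigma(t)(D(P_t\phi))^2\le\frac{\sigma(t)}{\sigma(s)}\,\hh_s\cdot\Var_s(P_{t-s}\phi)(f)\le\hh_s\cdot\Var_t\phi(f).
\]
By minimality, $\hh_t\le|D|^2$ and $\hh_t\le\hh_s$. So $\hh_t$ converges a.e.\ and in $L^1$ to $\hh_0:=\esssup_{t>0}\hh_t\le|D|^2$.

Now let $\phi$ be bounded and $1$-Lipschitz. By \eqref{CR} and \eqref{poin}, $|e^{Kt}D(P_t\phi)|\le\sqrt{\hh_0}$. By (H1) and (D3), $e^{Kt}D(P_t\phi)\rightharpoonup D\phi$ as $t\to0^+$. The set $\{u\in L^2(\mu):|u|\le\sqrt{\hh_0}\}$ is weakly closed, so $|D\phi|\le\sqrt{\hh_0}$. Thus $|D|^2\le\hh_0$.
\end{proof}

Since $D\mapsto D\Psi_t$ is linear, we obtain the following.

\begin{corollary}\label{cor:par}
Any two derivations along $f$ satisfy $|D+D'|^2+|D-D'|^2=2|D|^2+2|D'|^2$ a.e.
\end{corollary}

\section{Comparison with the heat kernel embedding}\label{sec:comp}

In this section $Y$ is an $\RCD(K,N)$ space with $N<\infty$. The main estimate concerns a single, arbitrary point of $Y$.

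\begin{proposition}\label{prop:stab}
Let $y\in Y$, $|K|t\le1$ and $\delta\in[0,1]$. Let $\eta\in L^1(\m)$ satisfy
\[
\int\eta\di\m=0,\qquad\sigma(t)\int\frac{\eta^2}{p_t(y,\cdot)}\di\m=1,\qquad\sigma(2t)\int\frac{(P_t\eta)^2}{p_{2t}(y,\cdot)}\di\m=1-\delta .
\]
Then
\[
\left|\frac{4t\|\eta\|^2}{p_{2t}(y,y)}-1\right|\le C(N)\,(\delta+|K|t)^{1/2}.
\]
\end{proposition}

\begin{proof}
Replacing $\dist$, $K$, $\eta$ by $t^{-1/2}\dist$, $Kt$, $t^{1/2}\eta$, we may assume $t=1$. Fix $\epsilon\in(\delta+|K|,3]$. It suffices to prove the bound $C\sqrt\epsilon$. All implicit constants depend only on $N$, and $\sigma(s)=2s+O(\epsilon)$ for $s\le2$. Write $p:=p_1(y,\cdot)$, $\nu:=p\,\m$ and $\rho:=\|p\|^2=p_2(y,y)$.

\smallskip\noindent\emph{Step 1: approximation of $\eta/p$.}
The function $u:=P_1\eta/p_2(y,\cdot)$ satisfies $\int u\di\nu_{y,2}=0$ and $\int u^2\di\nu_{y,2}=\frac14+O(\epsilon)$. Choose $\phi\in\mathcal C$ with $\|\phi-4u\|_{L^2(\nu_{y,2})}\le\epsilon$, and put $w:=P_1\phi-P_2\phi(y)$. Then
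\[
\int w\di\nu=0,\qquad\Var_2\phi(y)=4+O(\epsilon),\qquad\int w\eta\di\m=\int\phi u\di\nu_{y,2}=1+O(\epsilon).
\]
By the Cauchy--Schwarz inequality and \eqref{mono},
\[
\sigma(1)\Big(\int w\eta\di\m\Big)^2\le\int w^2\di\nu=\Var_1(P_1\phi)(y)\le\frac{\sigma(1)}{\sigma(2)}\Var_2\phi(y).
\]
Hence $\int w^2\di\nu=2+O(\epsilon)$. Expanding the square gives $\int(2\eta/p-w)^2\di\nu=O(\epsilon)$. Since $p\le C\rho$ by (H5),
\begin{equation}\label{close}
\|2\eta-wp\|^2=O(\epsilon\rho).
\end{equation}

\noindent\emph{Step 2: $w$ is almost linear.}
Let $E$ be the function of Lemma \ref{lem:var} for $\phi$ and $T=2$. By \eqref{varid} and Step 1, its $\di\sigma$-averages over $(0,1)$ and over $(1,2)$ are both $1+O(\epsilon)$. As $E$ is non-decreasing, $E(1)$ lies between these averages. Therefore $E(1)=1+O(\epsilon)$ and $\int_0^2|E-E(1)|\di\sigma=O(\epsilon)$. Using monotonicity again,
\begin{equation}\label{flat}
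E(3/2)-E(1)=O(\epsilon),\qquad E(1)-E(1/2)=O(\epsilon).
\end{equation}
Apply (H4) at time $1/2$ to $P_{1/2}\phi$ and integrate against $\nu$. This gives
\begin{equation}\label{lap}
\int(\Delta w)^2\di\nu\le N\sigma(1/2)\,e^{2K}\big(E(3/2)-E(1)\big)=O(\epsilon).
\end{equation}
Next put $h:=|\nabla w|$, so that $\int h^2\di\nu=e^{2K}E(1)=1+O(\epsilon)$. By (H2) and \eqref{mono},
\begin{align*}
e^{2K}E(1/2)&\le P_{1/2}\big((P_{1/2}h)^2\big)(y)=P_1h(y)^2+\Var_{1/2}(P_{1/2}h)(y)\\
&\le e^{2K}E(1)-\Big(1-\frac{\sigma(1/2)}{\sigma(1)}\Big)\Var_1h(y).
\end{align*}
Here $\sigma(1/2)/\sigma(1)=(1+e^K)^{-1}\le3/4$. So \eqref{flat} gives $\Var_1h(y)=O(\epsilon)$. It follows that $\int h\di\nu=1+O(\epsilon)$ and $\int(h-1)^2\di\nu=O(\epsilon)$, whence
\begin{equation}\label{grad}
\int|h^2-1|\di\nu=O(\sqrt\epsilon).
\end{equation}

\noindent\emph{Step 3: integration by parts.}
Put $\tau:=e^{-2K}\sigma(1)=2+O(\epsilon)$. By \eqref{poin}, the form
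\[
Q(a,b):=\tau\int\langle\nabla a,\nabla b\rangle\di\nu-\int ab\di\nu+\int a\di\nu\int b\di\nu
\]
is positive semidefinite on $\Lip_b(Y)$. We have $Q(w,w)=\tau\int h^2\di\nu-\int w^2\di\nu=O(\epsilon)$. By (H5), $Q(wp,wp)\le C\rho^2\int(h^2+w^2)\di\nu\le C\rho^2$. The Cauchy--Schwarz inequality for $Q$ yields
\begin{equation}\label{ibp1}
Q(w,wp)=\tau\int h^2p^2\di\m+\tau\int wp\langle\nabla w,\nabla p\rangle\di\m-\|wp\|^2=O(\rho\sqrt\epsilon).
\end{equation}
Testing $\Delta w=\Delta P_1\phi$ against $wp^2\in H^{1,2}$, and using \eqref{lap} and $p\le C\rho$, we also get
\begin{equation}\label{ibp2}
\int h^2p^2\di\m+2\int wp\langle\nabla w,\nabla p\rangle\di\m=-\int wp\,\Delta w\di\nu=O(\rho\sqrt\epsilon).
\end{equation}
Eliminate the mixed term from \eqref{ibp1} and \eqref{ibp2}, and use \eqref{grad}:
\[
\|wp\|^2=\frac\tau2\int h^2p^2\di\m+O(\rho\sqrt\epsilon)=\rho\,(1+O(\sqrt\epsilon)).
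\]
Together with \eqref{close}, this gives $4\|\eta\|^2=\rho\,(1+O(\sqrt\epsilon))$.
\end{proof}

For a derivation $D$ along $f:\Omega\to Y$ and $|K|t\le1$, put
\[
\kk_t=\kk_t(D):=\frac{4t\,\|D\Phi_t\|^2}{p_{2t}(f,f)} .
\]

\begin{theorem}\label{thm:comp}
Almost everywhere on $\Omega$,
\begin{equation}\label{quant}
|\kk_t-\hh_t|\le C(N)\,|D|\,\big(\hh_t-\hh_{2t}+|K|t\,|D|^2\big)^{1/2}.
\end{equation}
In particular $\kk_t\le C(N)|D|^2$, and $\kk_t\to|D|^2$ a.e.\ and in $L^1(\mu)$ as $t\to0^+$.
\end{theorem}

\begin{proof}
Put $\eta_t:=2\Psi_t(f)\,D\Psi_t$. At a.e.\ point of $\Omega$ this is an element of $L^1(\m)$ with
\[
\int\eta_t\di\m=0,\qquad\sigma(t)\int\frac{\eta_t^2}{p_t(f,\cdot)}\di\m=\hh_t .
\]
For $\phi\in\mathcal C$, formula \eqref{DP} gives $\langle D\Phi_t,\phi\rangle=D(P_t\phi)=\int\phi\,\eta_t\di\m$, and also
\[
\int\phi\,\eta_{2t}\di\m=D(P_tP_t\phi)=\int P_t\phi\cdot\eta_t\di\m=\int\phi\,P_t\eta_t\di\m .
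\]
Since $\mathcal C$ is countable, $D\Phi_t=\eta_t$ and $\eta_{2t}=P_t\eta_t$ at a.e.\ point of $\Omega$.

Where $\hh_t=0$ we have $\eta_t=0$, so $\kk_t=0$. Elsewhere, apply Proposition \ref{prop:stab} at the value of $f$, with $\eta=\eta_t/\sqrt{\hh_t}$ and $\delta=1-\hh_{2t}/\hh_t$. By Theorem \ref{thm:mono}, $\delta\in[0,1]$ and $\hh_t\le|D|^2$, so \eqref{quant} follows. The last assertions follow from \eqref{quant}, Theorem \ref{thm:mono} and dominated convergence.
\end{proof}

\section{Pull-back by Sobolev maps}\label{sec:sob}

We now return to an open subset $U$ of an infinitesimally Hilbertian space $X$ and a Borel map $f:U\to Y$.

\subsection{Characterization of Sobolev maps}

\begin{proposition}\label{prop:char}
Let either $Y$ be $\RCD(K,\infty)$ and $F_t=\Psi_t$, or $Y$ be $\RCD(K,N)$ with $N<\infty$ and $F_t=\hat\Phi_t$. Then $f$ is Sobolev if and only if $\liminf_{t\to0^+}t\|G_{F_t\circ f}\|_{L^2}^2<\infty$.
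\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem:lip}. Conversely, choose $t_i\to0^+$ such that $\sqrt{t_i}\,G_{F_{t_i}\circ f}$ converges weakly in $L^2(U)$ to some $G$. Regard $F_t$ as a map into the unit sphere $\mathbb S$ of $L^2(\m)$. Given a bounded $1$-Lipschitz function $\phi$ on $Y$, define $\Lambda\in\Lip_b(\mathbb S)$ by $\Lambda(u):=\int\phi u^2\di\m$. For $u,v\in\mathbb S$ and $c\in\R$,
\begin{equation}\label{Lam}
|\Lambda(u)-\Lambda(v)|\le\|(\phi-c)(u+v)\|\,\|u-v\|,\qquad|\Lambda(u)-c|\le\|(\phi-c)u\| .
\end{equation}
In both cases $F_t(y)^2\le Cp_t(y,\cdot)$ for small $t$; for $\hat\Phi_t$ this is (H5). By \eqref{poin},
\[
\|(\phi-P_t\phi(y))F_t(y)\|^2\le C\Var_t\phi(y)\le Ct\qquad\text{for all }y\in Y,
\]
with $C$ independent of $\phi$, $y$ and $t$. Taking $c=P_t\phi(y)$ in \eqref{Lam}, we find that $\Lip_a\Lambda(F_t(y))\le C\sqrt t$ and $\Lambda(F_t(y))\to\phi(y)$ for every $y$.

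Thus $u_i:=\Lambda\circ F_{t_i}\circ f$ converges boundedly to $\phi\circ f$, and $|\di u_i|\le C\sqrt{t_i}\,G_{F_{t_i}\circ f}$ by \eqref{chain}. By (C), $\phi\circ f\in H^{1,2}_{\rm loc}(U)$ and $|\di(\phi\circ f)|\le CG$.
\end{proof}

\subsection{Convergence of pull-backs}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:ks} and \ref{thm:infty}]
Proposition \ref{prop:char} gives the criteria in terms of $\hat\Phi_t$ and $\Psi_t$.

\smallskip\noindent\emph{The pull-back.}
Let $f$ be Sobolev. By \eqref{pull},
\[
4\sigma(t)(\Psi_t\circ f)^*g_{L^2}(V,V)=\hh_t(D_V),\qquad\frac{4t}{p_{2t}(f,f)}(\Phi_t\circ f)^*g_{L^2}(V,V)=\kk_t(D_V),
\]
where the second identity concerns $N<\infty$. By Theorems \ref{thm:mono} and \ref{thm:comp}, these functions converge to $|D_V|^2=|\di f(V)|^2$ in the stated senses. By polarization, the limits exist for all pairs $V,W$ and define a symmetric tensor $f^*g_Y$. The identity $|f^*g_Y|_B=G_f^2$ is \eqref{DV}.

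In the rest of the proof $X$ is a finite dimensional RCD space of essential dimension $n$. Its tangent module has an orthonormal frame $V_1,\dots,V_n$ (see \cite{BS,GT}). Evaluating the tensors on this frame proves Theorem \ref{thm:ks}(1), for both embeddings.

\smallskip\noindent\emph{$0$-Sobolev maps.}
Let $Y$ be compact with $N<\infty$. The coordinates of $\Phi_t\circ f$ in the basis $\{\varphi_i\}$ are $e^{-\lambda_it}\varphi_i\circ f$. If $f$ is Sobolev, (H5) and Theorem \ref{thm:comp} give, for small $t$,
\[
t\,\m(B_{\sqrt t}(f))\,e_t(f)\le C\sum_{j=1}^n\kk_t(D_{V_j})\le CnG_f^2 ,
\]
so $f$ is $0$-Sobolev. Conversely, assume \eqref{zero}. As $\inf_y\m(B_{\sqrt t}(y))>0$, we have $e_t(f)\in L^1(U)$ for small $t$. By \eqref{coord}, $\Phi_t\circ f$ is Sobolev with $G^2_{\Phi_t\circ f}\le e_t(f)$. The map $u\mapsto u/\|u\|$ is Lipschitz on $\Phi_t(Y)$, with asymptotic Lipschitz constant at most $1/\|u\|$ at $u$. By \eqref{chain} and (H5),
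\[
G_{\hat\Phi_t\circ f}^2\le\frac{e_t(f)}{p_{2t}(f,f)}\le C\,\m(B_{\sqrt t}(f))\,e_t(f).
\]
So condition (2) of Theorem \ref{thm:main} holds.

\smallskip\noindent\emph{Local slope and Korevaar--Schoen energy.}
We use the following results of \cite{GT} (Lemma 3.4, Proposition 3.6, Theorems 3.13 and 4.12, and the duality formula for $|\di f(V)|$). Let $f$ be a Sobolev map from $X$ to a complete metric space, with $\dist(f,y_0)\in L^2(X)$ for some $y_0$. Then almost all of $X$ is covered by countably many Borel sets on which $f$ is Lipschitz, and there is a measurable family of seminorms $\mathrm{md}_x$ on $\R^n$ such that:
\begin{itemize}
\item for each $a\in\R^n$, $\mathrm{md}_x(a)=|\di f(\sum_ja_jV_j)|(x)$ for a.e.\ $x$;
\item if $f|_A$ is Lipschitz, then $\Lip(f|_A)(x)=\sup_{|a|=1}\mathrm{md}_x(a)$ for a.e.\ $x\in A$;
\item $\mathrm{ks}_r(f)(x)^2\to\omega_n^{-1}\int_{|a|<1}\mathrm{md}_x(a)^2\di a$, a.e.\ and in $L^1(X)$.
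\end{itemize}
These apply locally to any Sobolev map $f:U\to Y$. Indeed, $\dist(f,y_0)\in L^2_{\rm loc}(U)$ by the Poincar\'e inequality, so we may embed $Y$ isometrically in $\ell^\infty$ and multiply $f$ by a cut-off function.

By the first part of the proof, $\mathrm{md}_x(a)^2=\sum_{j,k}a_ja_k\,f^*g_Y(V_j,V_k)(x)$ for a.e.\ $x$ and all $a$. The maximum of this form on the unit sphere is $|f^*g_Y|_B=G_f^2$. Its average over the unit ball is $\langle f^*g_Y,g_X\rangle/(n+2)$. This proves (2) and (3) of Theorem \ref{thm:ks}, for $N\le\infty$.
\end{proof}

\subsection{Non-collapsed targets}

\begin{proof}[Proof of Corollary \ref{cor:nc}]
Fix $y\in Y$. By \cite{DG}, every tangent cone at $y$, with the measure $\mathcal H^N$, is a metric measure cone whose unit ball about the pole has measure $\theta(y)\omega_N$. Let $r$ be the distance from the pole. The function $\theta(y)^{-1}(4\pi t)^{-N/2}e^{-r^2/4t}$ has mass one and concentrates at the pole as $t\to0^+$. It solves the heat equation, because $|\nabla r|=1$ and $\Delta r^2=2N$. So it is the heat kernel based at the pole.

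Heat kernels converge pointwise under pointed measured Gromov--Hausdorff convergence of $\RCD(K,N)$ spaces \cite[Th.~3.3]{AHT}. Therefore, for every $y$,
\[
(8\pi t)^{N/2}p_{2t}(y,y)\to\theta(y)^{-1},\qquad(8\pi)^{N/2}\omega_N^{-1}\mathcal H^N(B_{\sqrt t}(y))\,p_{2t}(y,y)\to1 .
\]
Both quantities are bounded uniformly in $y$ and small $t$, by (H5), the Bishop--Gromov inequality and compactness. Multiplying \eqref{mainconv} by their values at $f$ gives \eqref{nc1} and \eqref{nc2}. The last assertion follows from $|f^*g_Y|_B=G_f^2$.
\end{proof}

\section{Infinite dimensional spaces}\label{sec:inf}

\subsection{Failure of the heat kernel embedding}

Let $Y=\ell^2$, with its norm distance and the product of the centred Gaussian measures of variances $1/\alpha_k$, where $\alpha_k:=4^k$, $k\ge1$. As a limit of finite dimensional Gaussian spaces, $Y$ is an $\RCD(4,\infty)$ space \cite{AGS14}. Let $\{e_k\}$ be the standard basis, let $v:=\sum_{k\ge2}e_k/k$, and define
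\[
f:(1,2)^2\to Y,\qquad f(s_1,s_2):=s_1e_1+s_2v .
\]
Then $f^*g_Y=\di s_1^2+|v|^2\di s_2^2$.

\begin{proposition}\label{prop:counter}
There are no functions $c_t$ on $(1,2)^2$ such that $c_t\,(\Phi_t\circ f)^*g_{L^2}$ converges to $f^*g_Y$ in measure, even along a sequence $t\to0^+$.
\end{proposition}

\begin{proof}
The heat semigroup of $Y$ is the product of the Ornstein--Uhlenbeck semigroups generated by $\partial_k^2-\alpha_ky_k\partial_k$. With $q_k:=e^{-2\alpha_kt}$, Mehler's formula gives
\[
\langle\Phi_t(x),\Phi_t(y)\rangle=\prod_k\frac1{\sqrt{1-q_k^2}}\exp\Big(\alpha_k\frac{2q_kx_ky_k-q_k^2(x_k^2+y_k^2)}{2(1-q_k^2)}\Big).
\]
This is finite and smooth on $Y\times Y$. Differentiating once in $x$ and once in $y$, in a direction $\xi\in\ell^2$, we get
\[
R_t(y,\xi):=\frac{4t\|\partial_\xi\Phi_t(y)\|^2}{\|\Phi_t(y)\|^2}=4t\sum_k\frac{\alpha_kq_k}{1-q_k^2}\xi_k^2+4t\Big(\sum_k\frac{\alpha_kq_k}{1+q_k}y_k\xi_k\Big)^2 .
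\]
Hence $R_t(f,e_1)\to1$ uniformly. For $y=f(s_1,s_2)$ and $\xi=v$, all terms in the last sum are non-negative. If $4^{-k-1}<t\le4^{-k}$ with $k\ge2$, then $q_k\ge e^{-2}$, and the $k$-th term alone gives $R_t(f,v)\ge4^{k-1}e^{-4}k^{-4}$. So the ratio of the two diagonal entries of $(\Phi_t\circ f)^*g_{L^2}$ tends to infinity uniformly, whereas for $f^*g_Y$ it equals $|v|^2$.
\end{proof}

\subsection{Universal infinitesimal Hilbertianity}

Theorem \ref{thm:uih} follows from Corollary \ref{cor:par} by duality. The reduction to a parallelogram law for derivations is known (see \cite[Th.~3.1]{NPS}); we include an argument adapted to our definition.

\begin{proof}[Proof of Theorem \ref{thm:uih}]
Let $Y$ be an $\RCD(K,\infty)$ space and let $\mu$ be a Borel measure on $Y$ that is finite on bounded sets. In this proof, differentials and vector fields refer to $(Y,\dist,\mu)$. By \cite{AGS13}, the Cheeger energy $\Ch(u)=\frac12\int|\di u|^2\di\mu$ is the $L^2(\mu)$-relaxation of $\frac12\int(\Lip_a\phi)^2\di\mu$, $\phi\in\Lip_{bs}(Y)$. Let $\Ch^*$ be its Legendre transform.

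For $h\in L^2(\mu)$, let $\mathcal D(h)$ be the set of derivations along the identity map of $(Y,\mu)$ such that $\int D\phi\di\mu=\int h\phi\di\mu$ for all $\phi\in\Lip_{bs}(Y)$. We claim that
\begin{equation}\label{dual}
\Ch^*(h)=\inf_{D\in\mathcal D(h)}\frac12\int|D|^2\di\mu .
\end{equation}
If $D\in\mathcal D(h)$, Lemma \ref{lem:der}(1) gives $\int h\phi\di\mu-\frac12\int(\Lip_a\phi)^2\di\mu\le\frac12\int|D|^2\di\mu$. Relaxation yields ``$\le$'' in \eqref{dual}.

Conversely, let $\Ch^*(h)<\infty$. By homogeneity, $|\int hu\di\mu|\le\sqrt{2\Ch^*(h)}\,\|\di u\|_{L^2}$ for all $u\in H^{1,2}$. The dual of $L^2(T^*Y)$ is $L^2(TY)$ \cite{Gig}. So the Hahn--Banach theorem gives a vector field $V$ with
\[
\int\di u(V)\di\mu=\int hu\di\mu\quad\text{for all }u\in H^{1,2},\qquad\frac12\int|V|^2\di\mu\le\Ch^*(h).
\]
The map $D\phi:=\di\phi(V)$ satisfies (D1) and (D2), with $|D|\le|V|$. For $\psi\in\Lip_{bs}(Y)$ and $\phi\in\Lip_b(Y)$ we have $\int\psi\,D\phi\di\mu=\int(h\psi-D\psi)\phi\di\mu$. Dominated convergence and the density of $\Lip_{bs}(Y)$ in $L^2(\mu)$ now give (D3). Thus $D\in\mathcal D(h)$, and \eqref{dual} is proved.

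Since $\mathcal D(h)\pm\mathcal D(k)\subset\mathcal D(h\pm k)$, Corollary \ref{cor:par} and \eqref{dual} give
\[
\Ch^*(h+k)+\Ch^*(h-k)\le2\Ch^*(h)+2\Ch^*(k).
\]
As $\Ch$ is convex and lower semicontinuous, $\Ch=\Ch^{**}$. Hence
\begin{align*}
\Ch(u+v)+\Ch(u-v)&=\sup_{h,k}\Big\{\int\big((h+k)u+(h-k)v\big)\di\mu-\Ch^*(h)-\Ch^*(k)\Big\}\\
&\le\tfrac12\Ch(2u)+\tfrac12\Ch(2v)=2\Ch(u)+2\Ch(v).
\end{align*}
Replacing $(u,v)$ by $(u+v,u-v)$ gives the opposite inequality. So $\Ch$ is a quadratic form, and $H^{1,2}(Y,\dist,\mu)$ is a Hilbert space.
\end{proof}

\end{document}
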